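\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bh}[1]{\mathcal{B}(\mathcal{#1})}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Regular Representations and Finite Sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{43A35, 47A20, 47D03}
\keywords{Regular dilation, lattice ordered group, Brehmer's condition, Nica covariant}

\begin{abstract}
We give a short proof of Boyu Li's characterization of the regular representations of a lattice ordered semigroup. On a finite sublattice, one triangular factorization diagonalizes both the matrix that defines regularity and the matrix that appears in Li's condition, and the theorem is read off from the diagonal. The same factorization shows that Brehmer's inequalities need only be tested on pairwise disjoint elements. The regularity of Nica-covariant and of column contractive representations then follows in a few lines.
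\end{abstract}

\maketitle

\section{Introduction}

A representation of the positive cone of a lattice ordered group has a natural extension to the whole group. When this extension is completely positive definite, it is the compression of a unitary representation, and the original representation is called regular. Brehmer \cite{Brehmer1961} characterized the regular representations of $\mathbb{Z}_+^\Omega$ by a family of inclusion--exclusion inequalities in the generators; see also \cite[Theorem I.9.1]{SFBook}.

A general lattice ordered semigroup need not have any minimal elements above the identity to serve as generators. Li \cite{Li2016} found a criterion, Condition \eqref{eq.star} below, that is valid in every lattice ordered semigroup. He used it to prove that contractive Nica-covariant representations are regular, answering a question of Davidson, Fuller, and Kakariadis \cite[Question 2.5.11]{DFK}. His proof of the criterion runs one induction on the number of elements and a second on the size of the subfamilies with a non-trivial meet, with a reduction repeated over these subfamilies inside the second. The base case needs a further recursive construction. Later, Li \cite[Theorem 3.9]{Li2019} obtained a different criterion for right LCM semigroups, which asks for a Brehmer-type inequality on every finite subset. That result does not by itself give the sufficiency of Condition \eqref{eq.star}, which only concerns disjoint elements.

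This paper proves the criterion of \cite{Li2016} without these inductions and reductions. We place the given elements in a finite sublattice and factor the associated matrix as $R^*ZR$, with $R$ triangular and $Z$ diagonal. The matrix in Condition \eqref{eq.star} is the same expression with some of the diagonal entries deleted. Since an atom of the sublattice is disjoint from every element that does not lie above it, one application of Condition \eqref{eq.star} shows that a given diagonal entry is positive.

The factorization itself is an old idea. For scalar matrices indexed by a semilattice it is due to Lindstr\"om \cite{Lindstrom1969} and Wilf \cite{Wilf1968}, and it is used to test positivity in \cite{MH}. The closest precedent is \cite[Section 6]{Li2016}, where Li factors the operator matrix of the cube $\{0,1\}^n$ in this way and deduces Brehmer's inequalities on $\mathbb{Z}_+^\Omega$ from Condition \eqref{eq.star}. A factorization of the same kind is used in \cite{Li2019}. What we add is the passage to arbitrary finite sublattices, the identity \eqref{eq.defect}, and the use of their atoms in place of generators.

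The proof is contained in Sections \ref{sec.prelim} and \ref{sec.main} and relies on no outside result. The last two sections give consequences of the method. In \cite{Li2016}, statements are numbered as in the arXiv version.

\section{Preliminaries}\label{sec.prelim}

Throughout, $(G,P)$ is a \emph{lattice ordered group}, not necessarily abelian. That is, $G$ is a group with a lattice order that is invariant under left and right multiplication, and $P=\{x\in G: x\geq e\}$. Multiplication on either side is an order automorphism, so it preserves $\vee$ and $\wedge$. Inversion reverses the order, so it interchanges them. Elements $p,g\in P$ are \emph{disjoint} if $p\wedge g=e$.

A \emph{sublattice} is a non-empty subset of $G$ that is closed under $\vee$ and $\wedge$. If $L$ is a finite sublattice with least element $e$, its \emph{atoms} are the minimal elements of $L\setminus\{e\}$. We need two textbook facts \cite[Chapter XIII]{Birkhoff}, whose proofs we include.

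\begin{lemma}\label{lm.lattice} Let $(G,P)$ be a lattice ordered group.
\begin{enumerate}
\item If $p\wedge g=e$, then $pg=gp=p\vee g$.
\item The lattice $G$ is distributive. Hence every finite subset of $G$ lies in a finite sublattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $p\vee g=p(g^{-1}\vee p^{-1})g=p(g\wedge p)^{-1}g=pg$, and the left side is symmetric in $p$ and $g$.

(2) Given $a,x,y\in G$, put $b=x\vee y$ and $c=a\wedge b$. Then $xb^{-1}c\leq a\wedge x$, because $xb^{-1}\leq e$ and $b^{-1}c\leq e$. The same holds for $y$, so
$$c=(xb^{-1}c)\vee(yb^{-1}c)\leq(a\wedge x)\vee(a\wedge y).$$
The reverse inequality holds in any lattice. By distributivity, the joins of meets of elements of a finite set form a finite sublattice.
\end{proof}

A \emph{representation} of $P$ is a unital homomorphism $T:P\to\bh{H}$. For $x\in G$, write $x_+=x\vee e$ and $x_-=x^{-1}\vee e$, and set $\tilde{T}(x)=T(x_-)^*T(x_+)$. We call $T$ \emph{regular} if $\tilde{T}$ is completely positive definite, that is, if
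$$\big[\tilde{T}(p_ip_j^{-1})\big]_{1\leq i,j\leq n}\geq0\quad\mbox{for all }p_1,\dots,p_n\in G.$$
Repeating an element does not affect the positivity of this matrix, and positivity passes to principal submatrices. By Lemma \ref{lm.lattice}(2), it therefore suffices to test $[\tilde{T}(pq^{-1})]_{p,q\in L}$ for finite sublattices $L$.

For $p,q\in G$ and $u=p\vee q$, we have $(pq^{-1})_+=uq^{-1}$ and $(pq^{-1})_-=up^{-1}$. Thus
\begin{equation}\label{eq.kernel}
\tilde{T}(pq^{-1})=T(up^{-1})^*\,T(uq^{-1}).
\end{equation}

\section{A Proof of the Condition For Regularity}\label{sec.main}

Our goal is the following result, which is \cite[Theorem 3.1]{Li2016}.

\begin{theorem}[Li]\label{thm.main}
A contractive representation $T:P\to\bh{H}$ of a lattice ordered semigroup is regular if and only if
\begin{equation}\label{eq.star}\tag{$\star$}
\big[T(g)^*\,\tilde{T}(p_ip_j^{-1})\,T(g)\big]\leq\big[\tilde{T}(p_ip_j^{-1})\big]
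\end{equation}
whenever $g,p_1,\dots,p_n\in P$ and $g$ is disjoint from every $p_i$.
\end{theorem}

Let $L$ be a finite sublattice of $G$. Define operators $Z_s$, $s\in L$, by the equations
\begin{equation}\label{eq.pivot}
\sum_{s\in L,\ s\geq u}T(su^{-1})^*\,Z_s\,T(su^{-1})=I\qquad(u\in L).
\end{equation}
The term with $s=u$ is $Z_u$, so the system has a unique solution, found by working down from the top of $L$. We call the $Z_s$ the \emph{pivots} of $L$. For $s,p\in L$, put $R(s,p)=T(sp^{-1})$ if $s\geq p$, and $R(s,p)=0$ otherwise.

\begin{lemma}\label{lm.factor} For all $p,q\in L$,
\begin{equation}\label{eq.factor}
\tilde{T}(pq^{-1})=\sum_{s\in L}R(s,p)^*Z_sR(s,q).
\end{equation}
If $g\in L$ and $g\wedge p=g\wedge q=e$, then
\begin{equation}\label{eq.defect}
\tilde{T}(pq^{-1})-T(g)^*\,\tilde{T}(pq^{-1})\,T(g)=\sum_{s\in L,\ s\not\geq g}R(s,p)^*Z_sR(s,q).
\end{equation}
\end{lemma}

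\begin{proof}
Take $u=p\vee q$ in \eqref{eq.pivot}, and multiply by $T(up^{-1})^*$ on the left and by $T(uq^{-1})$ on the right. By \eqref{eq.kernel}, the result is \eqref{eq.factor}.

For the second identity, Lemma \ref{lm.lattice}(1) gives $pg=gp=p\vee g\in L$. Hence $R(s,pg)T(g)$ equals $R(s,p)$ if $s\geq g$, and $0$ otherwise. The same holds for $q$. Since $(pg)(qg)^{-1}=pq^{-1}$, applying \eqref{eq.factor} to $pg$ and $qg$ yields
$$T(g)^*\,\tilde{T}(pq^{-1})\,T(g)=\sum_{s\in L,\ s\geq g}R(s,p)^*Z_sR(s,q).$$
Subtract this from \eqref{eq.factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For a non-empty subset $B$ of a finite sublattice $L$, let $R_B=[R(s,p)]_{s,p\in B}$. If we list $B$ compatibly with its order, $R_B$ is triangular with $I$ along the diagonal, so it is invertible. Therefore
\begin{equation}\label{eq.test}
R_B^*\,\diag(Z_s)_{s\in B}\,R_B\geq0\quad\Longleftrightarrow\quad Z_s\geq0\mbox{ for all }s\in B.
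\end{equation}
For $B=L$, the matrix on the left is $[\tilde{T}(pq^{-1})]_{p,q\in L}$, by \eqref{eq.factor}. Thus \emph{$T$ is regular if and only if all pivots of all finite sublattices are positive.}

Suppose that $T$ is regular, and that $g$ is disjoint from $p_1,\dots,p_n$. Choose a finite sublattice $L$ containing these elements, and let $C_s$ be the row $[R(s,p_1),\dots,R(s,p_n)]$. By \eqref{eq.defect}, the right side of \eqref{eq.star} minus the left side is $\sum_{s\not\geq g}C_s^*Z_sC_s\geq0$.

Conversely, assume Condition \eqref{eq.star}, and let $Z_u$ be a pivot of a finite sublattice $L$. The equations \eqref{eq.pivot} that determine $Z_u$ involve only elements $s\geq u$, and they are unchanged by a right translation. Replacing $L$ by $\{su^{-1}:s\in L,\ s\geq u\}$, we may assume that $u=e$ is the least element of $L$. If $L=\{e\}$, then $Z_e=I$. Otherwise, choose an atom $g$ of $L$, and let $B=\{s\in L:s\not\geq g\}$. For $p\in B$, the element $g\wedge p$ of $L$ lies strictly below $g$, so it equals $e$. Hence \eqref{eq.defect} and Condition \eqref{eq.star} both apply to $g$ and the elements of $B$, and they give
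$$R_B^*\,\diag(Z_s)_{s\in B}\,R_B=\big[\tilde{T}(pq^{-1})-T(g)^*\,\tilde{T}(pq^{-1})\,T(g)\big]_{p,q\in B}\geq0.$$
Since $e\in B$, \eqref{eq.test} shows that $Z_e\geq0$.
\end{proof}

\section{Brehmer's Condition on Disjoint Elements}\label{sec.brehmer}

The proof above did not require a formula for the pivots. Computing them leads to a second criterion. Call a finite set $F\subseteq P\setminus\{e\}$ \emph{orthogonal} if its elements are pairwise disjoint. For $V\subseteq F$, let $g_V$ be the join of $V$, with $g_\emptyset=e$. By distributivity, $g_V\wedge g_W=g_{V\cap W}$. It then follows from Lemma \ref{lm.lattice}(1) that $g_V$ is the product of the elements of $V$, in any order. Put
$$Z(F)=\sum_{V\subseteq F}(-1)^{|V|}\,T(g_V)^*T(g_V).$$

\begin{theorem}\label{thm.brehmer}
A contractive representation $T:P\to\bh{H}$ is regular if and only if $Z(F)\geq0$ for every orthogonal set $F$.
\end{theorem}

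\begin{proof}
We show that the operators $Z(F)$ are exactly the pivots of the finite sublattices. Let $L$ be a finite sublattice with least element $e$, and let $F$ be its set of atoms. Distinct atoms meet in $e$, so $F$ is orthogonal. Multiplying \eqref{eq.pivot} by $T(u)^*$ on the left and by $T(u)$ on the right gives
$$T(u)^*T(u)=\sum_{s\in L,\ s\geq u}T(s)^*Z_sT(s).$$
Substitute this, with $u=g_V$, in the definition of $Z(F)$. The coefficient of $T(s)^*Z_sT(s)$ is the sum of $(-1)^{|V|}$ over all sets $V$ of atoms below $s$. It is $1$ for $s=e$. It is $0$ for $s\neq e$, because then some atom lies below $s$. Hence $Z(F)=Z_e$.

We saw in the proof of Theorem \ref{thm.main} that every pivot is the bottom pivot $Z_e$ of such a sublattice. Conversely, every orthogonal set $F$ is the set of atoms of the sublattice $\{g_V:V\subseteq F\}$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.9]{Li2019}, the corresponding inequality is imposed on all finite subsets of $P$, and that paper reduces it to sets of minimal elements under a descending chain condition. Theorem \ref{thm.brehmer} needs no chain condition, so it applies, for instance, to the non-negative functions in $C_\mathbb{R}[0,1]$. We have not found this form of the criterion in the literature.
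\end{remark}

\begin{example}
\begin{enumerate}
\item In a totally ordered group, an orthogonal set has at most one element. So every contractive representation is regular, which is a theorem of Mlak \cite{Mlak1966}.
\item In the group $\mathbb{Z}^\Omega$ of finitely supported integer functions, every finite set lies in a finite box $\{s:a\leq s\leq b\}$. The pivots of a box are operators $Z(F)$ in which $F$ consists of standard generators. So only these $F$ need to be tested, which is Brehmer's theorem.
\end{enumerate}
\end{example}

\section{Nica-covariant and Column Contractive Representations}

A contractive representation $T$ is \emph{Nica-covariant} if $T(p)$ commutes with $T(q)^*$ whenever $p\wedge q=e$. It is \emph{column contractive} if $\sum_{g\in F}T(g)^*T(g)\leq I$ for every orthogonal set $F$. The following statement collects \cite[Corollary 3.8, Theorems 4.1 and 5.3]{Li2016}. With Theorem \ref{thm.brehmer} in hand, it reduces to the classical computations for commuting contractions in \cite[Section I.9]{SFBook}.

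\begin{corollary}[Li]
A contractive representation of a lattice ordered semigroup is regular if it is isometric, Nica-covariant, or column contractive.
\end{corollary}

\begin{proof}
We have $Z(\emptyset)=I$. If $F\cup\{g\}$ is orthogonal and $g\notin F$, then sorting its subsets according to whether they contain $g$ gives
\begin{equation}\label{eq.step}
Z(F\cup\{g\})=Z(F)-T(g)^*Z(F)T(g).
\end{equation}

If $T$ is isometric, then $Z(F)=\sum_{V\subseteq F}(-1)^{|V|}I\geq0$.

If $T$ is Nica-covariant, the operators $T(g)$, $g\in F$, doubly commute. Hence $Z(F)=\prod_{g\in F}(I-T(g)^*T(g))$ is a product of commuting positive operators.

If $T$ is column contractive, then for every orthogonal set $F$,
$$0\leq I-\sum_{f\in F}T(f)^*T(f)\leq Z(F)\leq I.$$
The first inequality is the hypothesis. The other two follow by induction on $|F|$ from \eqref{eq.step}, since $0\leq Z(F)\leq I$ implies $0\leq T(g)^*Z(F)T(g)\leq T(g)^*T(g)$.

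In each case Theorem \ref{thm.brehmer} applies.
\end{proof}

\end{document}
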